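\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dss}{\delta_{\rm ss}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{Optimal scaling laws for noisy average consensus\\ beyond reversibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how small the steady-state disagreement of noisy average consensus can be made on a given bounded-degree graph, when the weights need not be reversible or constant in time. The answer is governed by the multi-way Cheeger constants $h_k$ of the graph. Every local protocol has disagreement at least a constant times the mean of $h_k^{-1}$. For every $\epsilon>0$, some nearest-neighbor gossip schedule of bounded period has disagreement at most a constant times the mean of $h_k^{-1-\epsilon}$. In particular, disagreement can be kept bounded on the two-dimensional grid, and on all graphs of isoperimetric dimension greater than one. For reversible weights the critical dimension is two.
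\end{abstract}

\section{Introduction}

Load balancing, clock synchronization and formation keeping all rest on one primitive: each of $n$ agents repeatedly replaces its value by a weighted average of nearby values. When the agents are subject to disturbances, the iteration reads
\begin{equation}\label{eq:model}
x(t+1)=P(t)x(t)+w(t),
\end{equation}
where $w(t)$ is white noise. We consider \emph{average} consensus, in which each $P(t)$ is doubly stochastic.

The noise prevents exact agreement, and the residual mean square disagreement may grow with $n$. For the usual weights it is of order $n$ on a ring and of order $\log n$ on a planar grid. It becomes bounded only in dimension three. These laws suggest that large planar networks cannot stay coherent by local averaging. However, they were derived for weights that are reversible or spatially invariant, and a designer is bound by neither restriction.

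The purpose of this paper is to find out how much of the disagreement is forced by the network itself. It turns out that the obstruction comes from small cuts, and that the planar grid presents no obstruction at all.

\subsection{Literature review}

For a constant symmetric matrix, Xiao, Boyd and Kim \cite{xbk} expressed the steady-state disagreement through eigenvalues and showed that minimizing it is a convex problem. Lovisari, Garin and Zampieri \cite{lgz} related it to effective resistance. Our starting point is the work of Jadbabaie and Olshevsky \cite{jo}, who gave a hitting time formula for all reversible matrices, derived scaling laws for many graphs, and asked what can be said for nonreversible and time-varying systems. Connections with the Cheeger constant of a given chain appear in \cite{jo13}. For a given nonreversible system, resistance formulas and bounds were developed in \cite{ysl,ys}.

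The lower bounds of order $n$ and $\log n$ in dimensions one and two are due to Bamieh, Jovanovi\'c, Mitra and Patterson \cite{bjmp}, and were extended to dynamic controllers in \cite{tmsb}. Both papers assume spatial invariance. The closest work in the positive direction is that of Lin, Fardad and Jovanovi\'c \cite{lfj}. They showed that on a line anchored to a fictitious leader, nonsymmetric gains improve the scaling from $n$ to $\sqrt n$ at bounded control energy. Asymmetric weights that do not preserve the average can also speed up convergence \cite{hb}.

That nonreversibility can defeat diffusive behavior is well known in other settings. Layered flows and oriented lattices can be superdiffusive or transient in the plane \cite{mdm,cp}. The lifted chains of Diaconis, Holmes and Neal \cite{dhn} and Chen, Lov\'asz and Pak \cite{clp} mix in a time that is essentially the inverse conductance, and they have been used for noiseless averaging \cite{jss}. We borrow from \cite{clp} the idea of moving mass along directed paths. Those results do not control the disagreement. It accumulates over all time scales, not just the slowest one, and in Eq.~\eqref{eq:model} every state must be an agent and receives its own noise.

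\subsection{Our contributions}

Our main result gives lower and upper bounds on the best achievable disagreement for every bounded-degree graph. The two bounds are the same combinatorial expression, up to constants and an arbitrarily small change in an exponent. The lower bound applies to all local doubly stochastic protocols, time-varying or not. The upper bound is attained by a constant matrix of bounded range, and also by a periodic schedule of exchanges between neighbors. In both cases an agent stores a single number and only forms convex combinations.

It follows that bounded disagreement is achievable whenever the isoperimetric dimension exceeds one, and that this threshold is sharp. To our knowledge this is new even for the square grid. It also follows that every connected bounded-degree graph admits disagreement $O(n^\epsilon)$.

Two parts of the proof may be useful elsewhere. One adds paths of bounded overlap to a graph so that its average resistance is controlled by its cuts (Proposition~\ref{prop:wires}). The other bounds the disagreement of a nonreversible system by that of a reversible quotient (Lemma~\ref{lem:couple}).

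\subsection{The organization of this paper}

Section~\ref{sec:main} states and proves the main theorem. Section~\ref{sec:ex} evaluates it on several classes of graphs, and Section~\ref{sec:form} applies it to formation control. Section~\ref{sec:conc} lists what is left unresolved.

\section{Optimal disagreement in noisy consensus}\label{sec:main}

Throughout, $G=(V,E)$ is a connected undirected graph with $n\ge2$ nodes and degrees at most $\Delta$. A matrix has \emph{range} $R$ if its $(u,v)$ entry vanishes whenever $u$ and $v$ are more than $R$ hops apart. A \emph{protocol of range $R$} is a sequence of doubly stochastic matrices $P(t)$ of range $R$.

The simplest such matrices act on pairs. Take a collection of disjoint pairs $\{u,v\}$, give each pair its own number $a\in[0,1]$, and perform the update
\[
(x_u,x_v)\mapsto\big((1-a)x_u+ax_v,\ ax_u+(1-a)x_v\big),
\]
leaving unpaired nodes unchanged. We call the resulting symmetric matrix an \emph{exchange}. It is a \emph{gossip matrix} if all the pairs are edges of $G$.

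We take $x(0)=0$, and $w(t)$ i.i.d.\ with mean zero and covariance $I$. (For another covariance, multiply our lower and upper bounds by its smallest and largest eigenvalue, respectively.) With $J=\one\one^T/n$, the \emph{steady-state disagreement} is
\[
\dss:=\limsup_{t\to\infty}\frac1n\,\mathbb{E}\|x(t)-Jx(t)\|^2 .
\]
For doubly stochastic matrices, the weighted and unweighted measures of \cite{jo} both equal $\dss$. Write $\Phi(t,s)=P(t-1)\cdots P(t-s)$ and $\Phi(t,0)=I$. Solving Eq.~\eqref{eq:model} gives
\begin{equation}\label{eq:frob}
n\,\dss=\limsup_{t\to\infty}\sum_{s=0}^{t-1}\|\Phi(t,s)-J\|_F^2 .
\end{equation}

For nonempty $S\subseteq V$, let $\partial S$ be the set of edges leaving $S$ and let $\phi(S)=|\partial S|/|S|$. The \emph{$k$-way Cheeger constant} (see \cite{lot}) is
\[
h_k:=\min\Big\{\max_{1\le i\le k}\phi(S_i)\ :\ S_1,\dots,S_k\subseteq V\text{ disjoint and nonempty}\Big\}.
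\]
Thus $0<h_2\le\dots\le h_n\le\Delta$.

\begin{theorem}[Optimal Disagreement in Terms of Cuts]\label{thm:main}\
\begin{enumerate}
\item[(i)] Every protocol of range $R$ on $G$ satisfies
\[
\dss\ \ge\ \frac{1}{20(\Delta+1)^R}\cdot\frac1n\sum_{k=2}^n\frac1{h_k}.
\]
\item[(ii)] For every $\epsilon\in(0,1]$ there are $\tau$ and $C$, depending only on $\epsilon$ and $\Delta$, and gossip matrices $A_1,\dots,A_\tau$ on $G$ such that
\[
\dss\ \le\ C\cdot\frac1n\sum_{k=2}^n\frac1{h_k^{1+\epsilon}}
\]
for both of the following protocols: the range-one protocol that applies $A_1,\dots,A_\tau$ cyclically, and the constant protocol $P=A_\tau\cdots A_1$, which has range $\tau$. Moreover, $P^t\to J$.
\end{enumerate}
\end{theorem}

To compare with the reversible case, note that a reversible doubly stochastic matrix is symmetric. Let $L_G$ be the Laplacian of $G$, with eigenvalues $0=\lambda_1(G)<\lambda_2(G)\le\cdots$. For a constant symmetric $P$, Eq.~\eqref{eq:frob} equals $\sum(1-\mu^2)^{-1}$, summed over the nonprincipal eigenvalues $\mu$ of $P$. If $P$ has bounded range, then $I-P$ is dominated by a constant multiple of $L_G$. The choice $P=I-L_G/(2\Delta)$ matches the resulting lower bound. Hence the best reversible protocol has
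\begin{equation}\label{eq:sym}
\dss=\Theta\Big(\frac1n\sum_{k=2}^n\frac1{\lambda_k(G)}\Big).
\end{equation}
Theorem~\ref{thm:main} replaces $\lambda_k(G)$ by $h_k$, up to the loss of $\epsilon$. On grids, $\lambda_k(G)$ is of order $h_k^2$. In this sense, giving up reversibility removes the square from Cheeger's inequality for all $k$ at once.

\subsection{Proof of Theorem \ref{thm:main}(i)}

Put $a=(\Delta+1)^R$. At most $a|\partial S|$ nodes of a set $S$ lie within distance $R$ of its complement. Place unit mass on every node and move it by the $s$ factors of $\Phi=\Phi(t,s)$. Every node carries unit mass at all times, so at most $a|\partial S|$ mass leaves $S$ in each step. The unit vector $u=\one_S/\sqrt{|S|}$ therefore satisfies $u^T\Phi u\ge1-sa\phi(S)$.

Suppose $k\ge2$ and $s\le1/(10ah_k)$. The sets defining $h_k$ give $k$ orthonormal vectors with $u^T\Phi u\ge0.9$, so
\[
\|\Phi-J\|_F^2=\|\Phi\|_F^2-1\ge0.81k-1\ge(k-1)/2 .
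\]
Thus $\|\Phi(t,s)-J\|_F^2\ge\frac12\,\#\{k\ge2:s\le1/(10ah_k)\}$. Summing over $s\ge0$ in Eq.~\eqref{eq:frob} gives the claim. \qed

\subsection{Outline of the proof of Theorem \ref{thm:main}(ii)}

The right side of Eq.~\eqref{eq:sym} is proportional to the average effective resistance of $G$, and under reversible weights a path of length $\ell$ has resistance of order $\ell$. We will see that agents placed along such a path can run a nonreversible circulation that acts like a resistor of size $\ell^\gamma$, with $\gamma$ as small as we wish. The price is a variance of order $\ell^\gamma$ at each of these agents.

We first choose the paths. They must bring down the average resistance while overlapping only boundedly, because agents cannot be shared. We then construct the circulation, and show that weakly coupled circulations do behave like the intended electrical network. Finally we assign the roles to the agents.

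\emph{For the rest of this section, $C$ and $c$ denote positive constants that depend only on $\epsilon$ and $\Delta$ and may change from line to line. ``Bounded'' means bounded by such a constant.} We set
\[
\kappa=\frac{\epsilon}{16},\qquad\gamma=\frac{\kappa}{10},\qquad Q=n+\sum_{k=2}^nh_k^{-1-\epsilon}.
\]
Since $h_k\le\Delta$, it suffices to achieve $n\dss\le CQ$. If $p$ disjoint nonempty sets all have $\phi\le h$, then $(p-1)h^{-1-\epsilon}\le Q$. Since $(1-6\kappa)(1+\epsilon)\ge1+4\kappa$, we obtain for every $b\ge1$:
\begin{equation}\label{eq:count}
\text{a family of disjoint sets with }\phi\le b^{-1+6\kappa}\text{ has at most }1+Qb^{-1-4\kappa}\text{ members.}
\end{equation}
The Cheeger constants enter the proof only through this statement.

\subsection{Adding shortcuts to the graph}

A \emph{wire} $\omega$ is a simple path in $G$ with at least one edge. Its \emph{size} $|\omega|$ is its number of nodes. For $f\in\mathbb{R}^V$, let $\nabla_\omega f$ be the difference between the values of $f$ at the two ends of $\omega$. For a family $\cW$ of wires, with repetitions allowed, define the Laplacian $L_\cW$ by
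\[
f^TL_\cW f=\cE_\cW(f):=\sum_{uv\in E}(f(u)-f(v))^2+\sum_{\omega\in\cW}|\omega|^{-\gamma}(\nabla_\omega f)^2 .
\]
So an edge has resistance $1$, and a wire joins its ends with resistance $|\omega|^\gamma$. A superscript $+$ denotes the pseudoinverse.

\begin{proposition}[Shortcuts with Bounded Overlap]\label{prop:wires}
There is a family $\cW$ of wires such that each node lies on a bounded number of them, and
\[
\sum_{\omega\in\cW}|\omega|^{1+\gamma}\le CQ,\qquad\Tr L_\cW^+\le CQ .
\]
\end{proposition}

We need two standard facts. The second is a form of the rounding argument of \cite{lst}.

\begin{lemma}[Cutting a Tree]\label{lem:tree}
Let $b\ge1$. A tree with degrees at most $\Delta$ and at least $b$ nodes can be partitioned into subtrees having between $b$ and $2\Delta b$ nodes.
\end{lemma}
\begin{proof}
Keep deleting an edge as long as both resulting pieces have at least $b$ nodes. In a final piece, each edge has a side with fewer than $b$ nodes. Orient the edge away from such a side. Some node has no outgoing edge, so the piece has at most $1+\Delta b$ nodes.
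\end{proof}

\begin{lemma}[Rounding]\label{lem:round}
Let $V$ be partitioned into ``clusters'' of size at most $M$, and separately into ``cells.'' Each cluster can be assigned to a cell that it meets, so that the total size assigned to any cell $Y$ differs from $|Y|$ by at most $M$.
\end{lemma}
\begin{proof}
Form the bipartite graph that joins a cluster $X$ to each cell $Y$ it meets, with weight $m(X,Y)=|X\cap Y|$. By raising and lowering weights alternately around cycles, reduce the support to a forest without changing the total weight at any vertex. Root each component at a cell.

Assigning $X$ to $Y$ contributes an error $|X|-m(X,Y)\in[0,M]$ to $Y$. Assigning it elsewhere contributes $-m(X,Y)\in[-M,0]$. A leaf cluster goes to its parent and causes no error. Now treat the cells from the root down. When $Y$ is reached, its only error comes from its parent cluster and lies in $[-M,M]$. Take its non-leaf children in turn. Assign the child to $Y$ if the current error of $Y$ is nonpositive, and to one of the child's own children otherwise. The error of $Y$ stays in $[-M,M]$.
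\end{proof}

Define scales by $b_1^{\gamma^2}=48\Delta$ and $b_{j+1}=b_j^{1+\gamma}$. The \emph{levels} are the indices $j$ with $b_j\le n$. If $n<b_1$, the empty family proves Proposition~\ref{prop:wires}, so assume $n\ge b_1$. Write $\osc_Xf=\max_Xf-\min_Xf$.

\begin{lemma}[Backbone Wires]\label{lem:backbone}
For each level $j$ there are a partition of $V$ into \emph{clusters} of size between $b_j/2$ and $3\Delta b_j$, and a family of \emph{backbone wires}, with the following properties. The wires of level $j$ have size at most $2\Delta b_j$, use each edge at most twice, and have total size at most $CQb_j^{\gamma-\kappa}$. If $\cW$ contains all backbone wires, then for every level $j$ and every $f$,
\begin{equation}\label{eq:osc}
\sum_{X\text{ cluster of level }j}(\osc_Xf)^2\le Cb_j^{2\gamma}\cE_\cW(f).
\end{equation}
\end{lemma}
\begin{proof}
We will ensure that any two nodes of a cluster $X$ of level $j$ are joined by a chain of edges and backbone wires, all having both ends in $X$, of total resistance at most $R_j\le Cb_j^{2\gamma}$. Different clusters of one level then use different terms of $\cE_\cW$, and Eq.~\eqref{eq:osc} follows from the Cauchy--Schwarz inequality.

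At level $1$, apply Lemma~\ref{lem:tree} to a spanning tree and use no wires. Then $R_1=2\Delta b_1$ works. Now let $j\ge2$, $b=b_j$ and $r=b^{1-\kappa}$.

\emph{A small net.} Let $Z$ be a maximal set of nodes with pairwise distances greater than $2r$. The balls of radius $r$ about these nodes are disjoint, so at most $n/b$ of them have $b$ or more nodes. Consider one with fewer than $b$ nodes. There are at least $r/3$ concentric balls with integer radius in $[r/2,r]$. Their edge boundaries are disjoint and contain at most $\Delta b$ edges in total. Each of these balls is a proper subset of $V$, so it has at least $r/2$ nodes. One of them therefore has $\phi\le6\Delta b/r^2\le b^{-1+6\kappa}$. By \eqref{eq:count},
\[
|Z|\le n/b+1+Qb^{-1-4\kappa}\le3Q/b .
\]

\emph{Cells.} Take a spanning forest of shortest paths rooted at $Z$. It has depth at most $2r$. Complete it to a spanning tree with $|Z|-1$ extra edges, and cut this tree by Lemma~\ref{lem:tree} into subtrees, called cells, of size between $b$ and $2\Delta b$. Let $\ell(Y)$ be the largest size of a tree path in the cell $Y$. If $Y$ contains $i$ extra edges, then $\ell(Y)\le(i+1)(4r+1)$. Hence
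\[
\sum_Y\ell(Y)\le(4r+1)(n/b+|Z|)\le20Qb^{-\kappa}.
\]

\emph{Clusters and wires.} The clusters of level $j-1$ have size at most $3\Delta b_{j-1}\le b/2$. Assign them to cells by Lemma~\ref{lem:round}. The union of those assigned to a cell $Y$ is declared a cluster of level $j$. Its size lies in $[b/2,3\Delta b]$, so it consists of at most $6\Delta b/b_{j-1}\le6\Delta b^\gamma$ old clusters.

For each of these old clusters $X$, mark a node of $X\cap Y$. List the marked nodes in depth-first order of $Y$, and join consecutive ones by their tree paths. These are the wires of level $j$. They use each edge at most twice, have size at most $2\Delta b$, and have total size at most $6\Delta b^\gamma\sum_Y\ell(Y)\le CQb^{\gamma-\kappa}$.

To connect two nodes of a new cluster, go from each to the marked node of its old cluster, and join the two marked nodes by the new wires. So we may take $R_j=2R_{j-1}+6\Delta b^\gamma(2\Delta b)^\gamma$. Since $b_j^{2\gamma}\ge4b_{j-1}^{2\gamma}$, induction gives $R_j\le Cb_j^{2\gamma}$.
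\end{proof}

By Eq.~\eqref{eq:osc}, the backbone leaves $O(n/b_j)$ eigenvalues below $cb_j^{-1-2\gamma}$. This falls just short of what a bound on the trace requires. We gain a small power of $b_j$ by joining each cluster to many others.

\begin{lemma}[Partner Wires]\label{lem:partner}
One can add \emph{partner wires} at each level $j$, of size at most $2b_j$ and total size at most $4nb_j^{-\kappa}$, using each edge at most $1+1/\kappa$ times, so that the following holds. Let $\cW_0$ consist of all backbone and partner wires, and let $N_0(\lambda)$ be the number of eigenvalues of $L_{\cW_0}$ in $(0,\lambda)$. Then
\begin{equation}\label{eq:N0}
N_0(\lambda)\le CQ\lambda^{1+\kappa/2}\qquad\text{for all }\lambda>0 .
\end{equation}
\end{lemma}
\begin{proof}
Let $j_*$ be the first level with $n\le b_j^{1+2\kappa}$. It exists because the last level has $n<b_j^{1+\gamma}$. We add no wires above $j_*$. Fix $j\le j_*$, put $b=b_j$, and let $M\le2n/b$ be the number of clusters of level $j$. Set $W=\lceil b^\kappa\rceil$ if $j<j_*$ and $W=M$ if $j=j_*$. In both cases $W\le2b^{2\kappa}$. Put $\Lambda=b^{1-3\kappa}$.

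\emph{Step 1: routing.} We use exponential edge costs, as in \cite{aap}. An edge that is currently used by $i$ partner wires of level $j$ costs $b^{\kappa i}$. Call a cluster \emph{open} if it has fewer than $W$ partners. Initially no cluster has a partner. As long as two distinct open clusters are not partners and are connected by a path of cost at most $\Lambda$, add such a path as a wire and declare them partners.

At most $MW/2\le2nb^{2\kappa-1}$ wires are added, each of size at most $2\Lambda$. This gives the size bounds. An edge is used only while its cost is below $b$, so it is used at most $1+1/\kappa$ times. Each addition raises the total cost of all edges by at most $b^\kappa\Lambda$. The final total cost is therefore at most $|E|+2n\le3\Delta n$.

\emph{Step 2: few clusters are far apart.} Suppose that $p\ge nb^{-1-2\kappa}$ clusters have pairwise distances greater than $\Lambda$, measured in the final costs. We claim that
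\begin{equation}\label{eq:far}
\lfloor p/2\rfloor\le Qb^{-1-4\kappa}.
\end{equation}
We grow regions as in \cite{lr}. Let $S_i(t)$ be the set of nodes within cost $t$ of the $i$th cluster. For $t\le\Lambda/2$ these sets are disjoint. An edge lies in $\partial S_i(t)$ for a set of $t$ of measure at most its cost, and this happens for at most two indices $i$. Hence $\int_0^{\Lambda/2}\sum_i|\partial S_i(t)|\,dt\le6\Delta n$. As $|S_i(t)|\ge b/2$, there is a $t$ with
\[
\frac1p\sum_{i=1}^p\phi(S_i(t))\le\frac{24\Delta n}{p\Lambda b}\le24\Delta b^{-1+5\kappa}\le\tfrac12b^{-1+6\kappa}.
\]
More than half of the sets then have $\phi\le b^{-1+6\kappa}$, and \eqref{eq:count} gives Eq.~\eqref{eq:far}.

\emph{Step 3: passing to clusters.} Let $H$ be the graph of the partner relation. It is a simple graph on $M$ vertices with degrees at most $W$. Let $A_H$ be its adjacency matrix and $L_H$ its Laplacian. Fix a node in each cluster $X$, and let $g(X)$ be the value of $f$ there. Then
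\[
\|f\|^2\le6\Delta b\Big(\|g\|^2+\sum_X(\osc_Xf)^2\Big),\qquad
g^TL_Hg\le3\sum_\omega(\nabla_\omega f)^2+3W\sum_X(\osc_Xf)^2 ,
\]
where $\omega$ runs over the partner wires of level $j$. By Eq.~\eqref{eq:osc}, the last expression is at most $CWb^{2\gamma}\cE_{\cW_0}(f)$. Consequently, with $\mu_j:=cb_j^{-1-2\gamma}$ for a suitable $c$,
\begin{equation}\label{eq:lift}
g^TL_Hg\ge\tfrac W2\|g\|^2\quad\Longrightarrow\quad\cE_{\cW_0}(f)\ge\mu_j\|f\|^2 .
\end{equation}

\emph{Step 4: levels $j<j_*$.} Suppose $u$ clusters remain open. Each has at most $W-1$ partners, so we can select $p\ge u/W$ of them with no two being partners. By the stopping rule, their pairwise distances exceed $\Lambda$. Here $nb^{-1-2\kappa}>1$. So either $p<nb^{-1-2\kappa}$, or $p\ge2$ and Eq.~\eqref{eq:far} applies. In both cases $p\le3Qb^{-1-2\kappa}$, and thus $u\le6Qb^{-1-\kappa}$.

Since $\Tr A_H^2\le MW$, at most $4M/W\le8Qb^{-1-\kappa}$ eigenvalues of $A_H$ exceed $W/2$. Require $g$ to be orthogonal to their eigenvectors and to vanish on the open clusters. Then $g^TL_Hg=W\|g\|^2-g^TA_Hg\ge\frac W2\|g\|^2$. These requirements are at most $14Qb^{-1-\kappa}$ linear conditions on $f$. By Eq.~\eqref{eq:lift} and the min-max principle,
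\[
N_0(\mu_j)\le14Qb_j^{-1-\kappa}.
\]
Now $\mu_{j+1}\ge cb_j^{-1-4\gamma}$ and $(1+4\gamma)(1+\kappa/2)\le1+\kappa$. So Eq.~\eqref{eq:N0} holds for $\mu_{j+1}<\lambda\le\mu_j$. It also holds for $\lambda>\mu_1$, because $N_0\le n\le Q$. Only the range $\lambda\le\mu_{j_*}$ remains.

\emph{Step 5: level $j_*$.} If $H$ is complete, the single condition $\sum_Xg(X)=0$ gives $g^TL_Hg=W\|g\|^2$. Then zero is the only eigenvalue of $L_{\cW_0}$ below $\mu_{j_*}$, and we are done.

Suppose $H$ is not complete. All clusters are open at this level, so two of them are at distance greater than $\Lambda$. Eq.~\eqref{eq:far} applies with $p=2$ and gives $Q\ge b^{1+4\kappa}\ge n^{1+\kappa}$. The last level has at most $2n^\gamma$ clusters, each of resistance diameter at most $Cn^{2\gamma}$. As $G$ is connected, all effective resistances in $L_{\cW_0}$ are at most $Cn^{3\gamma}$. Their sum over unordered pairs is $n\Tr L_{\cW_0}^+$, so $\Tr L_{\cW_0}^+\le Cn^{1+3\gamma}$. Finally, $N_0(\lambda)$ is an integer not exceeding $\lambda\Tr L_{\cW_0}^+$. Therefore
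\[
N_0(\lambda)\le\big(\lambda\Tr L_{\cW_0}^+\big)^{1+\kappa/2}\le Cn^{1+\kappa}\lambda^{1+\kappa/2}\le CQ\lambda^{1+\kappa/2}.\qedhere
\]
\end{proof}

The number of levels grows with $n$, so $\cW_0$ need not have bounded overlap. We repair this by deleting wires.

\begin{proof}[Proof of Proposition \ref{prop:wires}]
The wires of level $j$ have size at most $2\Delta b_j$ and total size at most $CQb_j^{-9\gamma}$. At most $q_0=\Delta(3+1/\kappa)$ of them pass through any node. In particular,
\[
\sum_{\omega\in\cW_0}|\omega|^{1+\gamma}\le CQ\sum_jb_j^{-8\gamma}\le CQ .
\]
Let $K$ be the least positive integer with $9\gamma^2(1+\gamma)^K\ge2$. For every $i$, delete each wire of level $i$ that shares a node with a wire of $\cW_0$ of level at least $i+K$. Let $\cW$ be the family that remains. A node lies on at most $Kq_0$ wires of $\cW$. The number of wires deleted at level $i$ is at most
\[
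q_0\sum_{j\ge i+K}CQb_j^{-9\gamma}\le CQb_i^{-2/\gamma}.
\]

Fix $\lambda\in(0,1]$. The levels with $b_i>\lambda^{-\gamma}$ lose at most $CQ\lambda^2$ wires in all. Impose $\nabla_\omega f=0$ for each of these wires. At any other level, the Cauchy--Schwarz inequality along each wire gives $\sum_\omega(\nabla_\omega f)^2\le Cb_i\,f^TL_Gf$, and these $b_i$ sum to at most $C\lambda^{-\gamma}$. Thus $\cE_{\cW_0}\le C\lambda^{-\gamma}\cE_\cW$ on a subspace of codimension at most $CQ\lambda^2$.

Let $N(\mu)$ count the eigenvalues of $L_\cW$ in $(0,\mu)$. Both Laplacians have a one-dimensional kernel, so the min-max principle yields
\[
N(c\lambda^{1+\gamma})\le N_0(\lambda)+CQ\lambda^2\le CQ\lambda^{1+\kappa/2}\qquad(0<\lambda\le1).
\]
Since $\kappa/2>\gamma$ and $N\le Q$, we conclude that $\Tr L_\cW^+=\int_0^\infty N(\mu)\mu^{-2}\,d\mu\le CQ$.
\end{proof}

\subsection{A circulation that spreads at every time scale}

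For a doubly stochastic matrix $T$ on $N$ states, define
\[
\rho(T):=\sum_{t\ge0}\max_{x,y}\big|T^t(x,y)-1/N\big| .
\]
Given integers $\ell\ge3$ and $m\ge1$, let $T_{\ell,m}$ be the following chain on $\mathbb{Z}_\ell\times\{0,1\}^m$. From the state $(y,\sigma)$, first advance $y$ by $|\sigma|=\sigma_1+\dots+\sigma_m$. Then flip each bit $\sigma_i$ independently with probability $p_i=\frac12\ell^{-i/m}$. This chain is doubly stochastic. For $m=1$ it is a variant of the chain in \cite{dhn}. Superposing switches with widely spread rates is a classical model of $1/f$ noise \cite{dh}.

\begin{lemma}[Spreading of the Circulation]\label{lem:ring}
We have $\rho(T_{\ell,m})\le C_m\ell^{2/m}$, where $C_m$ depends only on $m$.
\end{lemma}
\begin{proof}
Write $T=T_{\ell,m}$ and $N=2^m\ell$. Let $a(t)$ be the largest entry of $T^t$. It is nonincreasing in $t$, and it bounds the $t$th term of $\rho(T)$. From a fixed initial state, the displacement after $t$ steps is the sum of the independent variables $S_i(t)=\sum_{u<t}\sigma_i(u)$.

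\emph{Short times.} The runs of ones of bit $i$ have i.i.d.\ geometric lengths, so a given positive integer is a partial sum of these lengths with probability $p_i$. The same holds for the runs of zeros. If $S_i(t)=s$ with $0<s<t$, then either $s$ is a partial sum for the ones or $t-s$ is a partial sum for the zeros, according as $\sigma_i(t-1)$ is $0$ or $1$. The values $s\in\{0,t\}$ require that no flip occur in $t-1$ steps. Reducing modulo $\ell$ and conditioning on the other bits, we get for $t\ge1$
\[
a(t)\le(1+t/\ell)\big(2p_i+(1-p_i)^{t-1}\big).
\]
At $t_i=1+\lceil p_i^{-1}\ln\ell\rceil$ this is $O(p_i\ln\ell)$, because $1/\ell\le2p_i$. Hence
\[
\sum_{t<t_m}a(t)\le t_1+\sum_{i<m}t_{i+1}a(t_i)=O\big(m\,\ell^{1/m}\ln^2\ell\big).
\]

\emph{Long times.} Consider $2\ell$ steps, and recall that $p_m=1/(2\ell)$, so $(1-p_m)^{2\ell}\ge1/4$. Prescribe the final value of bit $m$ and the residue of $S_m(2\ell)$ modulo $\ell$. If the final value differs from the initial one, a single flip at a suitable step in $\{1,\dots,\ell\}$ achieves this. Otherwise, two flips at steps $u$ and $u+v$ achieve it, for a suitable $v\in\{1,\dots,\ell\}$ and every $u\in\{1,\dots,\ell\}$. In both cases the probability is at least $1/(16\ell)$. Each other bit ends at a prescribed value with probability at least $(1-e^{-2})/2>1/4$.

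So every entry of $T^{2\ell}$ is at least $\beta/N$, where $\beta=2^{-m-2}$. Write $T^{2\ell}=\beta J_N+(1-\beta)T'$, where $J_N=\one\one^T/N$ and $T'$ is doubly stochastic. Then $T^{2\ell+t}-J_N=(1-\beta)T'(T^t-J_N)$. The terms of $\rho(T)$ thus shrink by a factor $1-\beta$ every $2\ell$ steps. Those with $t\ge t_m$ sum to at most $2\ell\,a(t_m)/\beta=O(2^m\ln\ell)$.
\end{proof}

\subsection{Coupling circulations through reversible links}

Let $V$ be partitioned into \emph{blocks} $\alpha$, and let $P_0$ be block diagonal with doubly stochastic blocks $P_\alpha$. Assume that each $\rho_\alpha:=\rho(P_\alpha)$ is finite. A block with one node has $\rho_\alpha=0$. Let $\Pi$ be the orthogonal projection onto the vectors that are constant on every block.

\begin{lemma}[Comparison with a Reversible Quotient]\label{lem:couple}
Let $L$ be symmetric, with $I-L$ stochastic and $0\preceq L\preceq D\preceq I$ for a diagonal matrix $D$. Put $d_\alpha=\sum_{x\in\alpha}D_{xx}$. Assume that $\rho_\alpha d_\alpha\le1/4$ for all $\alpha$, and that the only block-constant vectors with $f^TLf=0$ are the multiples of $\one$. Then $P=(I-L)P_0$ and $\bar L=\Pi L\Pi$ satisfy
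\[
\sum_{t\ge0}\|P^t-J\|_F^2\le C_0\Big(\Tr\bar L^++\sum_\alpha|\alpha|\rho_\alpha\Big),
\]
where $C_0$ is an absolute constant.
\end{lemma}
\begin{proof}
Let $z$ range over a circle $|z|=r>1$. Put $s=z-1$, and write $\langle\cdot\rangle$ for the mean over the circle. We will bound $\langle\|\Psi\|_F^2\rangle$ uniformly in $r$, where
\[
\Psi=(zI-P)^{-1}-J/s=\sum_{t\ge0}z^{-t-1}(P^t-J).
\]
The lemma then follows from Parseval's identity on letting $r\downarrow1$.

\emph{The blocks.} Let $F=\sum_{t\ge0}z^{-t-1}(P_0^t-\Pi)$ and $F'=P_0F$. Then
\[
(zI-P_0)^{-1}=\Pi/s+F,\qquad P_0(zI-P_0)^{-1}=\Pi/s+F'.
\]
Both $F$ and $F'$ are block diagonal, and their entries in block $\alpha$ have modulus at most $\rho_\alpha$. Every row and column of $P_0^t-\Pi$ has $\ell^1$ norm at most $2$. By Parseval's identity, every row or column $v$ of $F$ or $F'$ in block $\alpha$ therefore satisfies $\langle\|v\|^2\rangle\le2\rho_\alpha$. In particular,
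\begin{equation}\label{eq:F}
\langle\|F\|_F^2\rangle\le2\sum_\alpha|\alpha|\rho_\alpha .
\end{equation}

Put $B=L^{1/2}$. Since $B^2\preceq D$, we can write $B=KD^{1/2}=D^{1/2}K^T$ with $\|K\|\le1$. Hence $\Gamma:=BF'B$ satisfies
\[
\|\Gamma\|\le\|D^{1/2}F'D^{1/2}\|\le\max_\alpha\rho_\alpha d_\alpha\le1/4 .
\]
Let $\|\cdot\|_4$ be the Schatten $4$-norm. Then $\|FB\|_4^4\le\|FD^{1/2}\|_4^4\le\sum_\alpha\|F_\alpha D_\alpha^{1/2}\|_F^4$. The quantity $\|F_\alpha D_\alpha^{1/2}\|_F^2$ is at most $|\alpha|\rho_\alpha^2d_\alpha$ for every $z$, and its mean is at most $2\rho_\alpha d_\alpha$. The same argument applies to $BF'$. We conclude that
\begin{equation}\label{eq:FB}
\langle\|FB\|_4^4\rangle+\langle\|BF'\|_4^4\rangle\le4\sum_\alpha|\alpha|\rho_\alpha^3d_\alpha^2\le\sum_\alpha|\alpha|\rho_\alpha .
\end{equation}

\emph{The quotient.} For $\lambda\in[0,1]$ we have $|s+\lambda|\ge|z|-(1-\lambda)>\lambda$, and hence $|s|\le2|s+\lambda|$. The matrix $B\Pi B$ has its spectrum in $[0,1]$, and it has the same nonzero eigenvalues as $\bar L$. So $S=(I+B\Pi B/s)^{-1}$ has norm at most $2$. Define
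\[
U=\Pi BS/s=(sI+\bar L)^{-1}\Pi B,\qquad\bar\Psi=(sI+\bar L)^{-1}(\Pi-J).
\]
By assumption, $\Pi-J$ is the projection onto the range of $\bar L$. With sums taken over the nonzero eigenvalues $\lambda$ of $\bar L$,
\begin{equation}\label{eq:U}
\|U\|_4^4=\sum_\lambda\frac{\lambda^2}{|s+\lambda|^4}\le\sum_\lambda\frac1{|s+\lambda|^2}=\|\bar\Psi\|_F^2,\qquad
\langle\|\bar\Psi\|_F^2\rangle\le\sum_\lambda\sum_{t\ge0}(1-\lambda)^{2t}\le\Tr\bar L^+ .
\end{equation}

\emph{The interconnection.} Both $S\Gamma$ and $\Gamma S$ have norm at most $1/2$. So $Y=(S^{-1}+\Gamma)^{-1}$ exists, and
\[
Y=S(I+\Gamma S)^{-1}=(I+S\Gamma)^{-1}S=S-S\Gamma(I+S\Gamma)^{-1}S .
\]
Applying the Woodbury identity to $zI-P=(zI-P_0)+B\cdot BP_0$ gives
\[
(zI-P)^{-1}=\Pi/s+F-(\Pi/s+F)BYB(\Pi/s+F').
\]
Expand the product, using $U^T=SB\Pi/s$ and $\Pi/s-\Pi BSB\Pi/s^2=(sI+\bar L)^{-1}\Pi$. The result is
\[
\Psi=\bar\Psi+F+U\,\Gamma(I+S\Gamma)^{-1}\,U^T-U(I+\Gamma S)^{-1}BF'-FB(I+S\Gamma)^{-1}U^T-FB\,Y\,BF'.
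\]
Each of the last four terms has the form $M_1M_2M_3$, where $M_1\in\{U,FB\}$, $M_3\in\{U^T,BF'\}$ and $\|M_2\|\le4$. By H\"older's inequality for Schatten norms, its squared Frobenius norm is at most $8(\|M_1\|_4^4+\|M_3\|_4^4)$. Eqs.~\eqref{eq:F}--\eqref{eq:U} now complete the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(ii)}

Take $\cW$ from Proposition~\ref{prop:wires}. Let $q=q(\epsilon,\Delta)$ be a positive integer bounding the number of its wires through a node. Put $m=\lceil2/\gamma\rceil$ and $s_0=2^{m+1}q$. Discard the wires of size less than $3s_0$. They contribute at most $Cf^TL_Gf$ to $\cE_\cW(f)$, so the conclusions of the proposition remain true.

\smallskip\noindent\textbf{Step 1: assigning roles.}
Cut each wire $\omega$ into $\ell_\omega=\lfloor|\omega|/s_0\rfloor\ge3$ consecutive \emph{segments}, each with between $s_0$ and $2s_0$ nodes. A node lies in at most $q$ segments, so any $i$ segments cover at least $2^{m+1}i$ nodes. By Hall's theorem, each segment can be given $2^{m+1}$ of its own nodes, with no node given out twice. Call half of them the \emph{carriers} of the segment, and pair each carrier with a distinct node of the other half. Let $\psi:V\to V$ send each carrier to the node paired with it and fix all other nodes. The image of $\psi$ is the set of non-carriers. The map $\psi$ is at most two-to-one and moves nodes a bounded distance.

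\smallskip\noindent\textbf{Step 2: the circulations.}
The carriers of all segments of a wire $\omega$ form one block. Every non-carrier is a block by itself. Label the successive segments of $\omega$ by $0,1,-1,2,-2,\dots$ in $\mathbb{Z}_{\ell_\omega}$, and label the carriers within each segment by $\{0,1\}^m$. Let $P_0$ act on this block as $T_{\ell_\omega,m}$. By Lemma~\ref{lem:ring}, the block has $\rho_\alpha\le C|\omega|^\gamma$. Therefore
\begin{equation}\label{eq:blocks}
\sum_\alpha|\alpha|\rho_\alpha\le C\sum_{\omega\in\cW}|\omega|^{1+\gamma}\le CQ .
\end{equation}
The advance $(y,\sigma)\mapsto(y+|\sigma|,\sigma)$ is the composition of the two involutions $(y,\sigma)\mapsto(-y,\sigma)$ and $(y,\sigma)\mapsto(|\sigma|-y,\sigma)$. Under our labeling, each of them moves a carrier by at most $2m+1$ segments. The random flip of one bit is an exchange inside the segments. So $P_0$ is a product of $m+2$ exchanges of bounded range.

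\smallskip\noindent\textbf{Step 3: the links.}
We introduce weighted links of two kinds.
\begin{itemize}
\item For each edge $uv\in E$ with $\psi(u)\ne\psi(v)$, link $\psi(u)$ to $\psi(v)$ with weight $1$.
\item For each wire $\omega$ and each node $v\in\omega$, link $\psi(v)$ to a carrier of the segment of $\omega$ that contains $v$. The weight is $|\omega|^{-\gamma}$ if $v$ is an end of $\omega$, and $|\omega|^{-1-\gamma}$ otherwise.
\end{itemize}
The links span bounded distances and form a multigraph of bounded degree. Those touching the block of $\omega$ have total weight at most $3|\omega|^{-\gamma}$. Let $L_{\rm link}$ be the Laplacian of the links.

Split the links into a bounded number $p$ of matchings. For a number $\theta\in(0,1/2]$, let $L_i$ be $\theta$ times the Laplacian of the $i$th matching. Then $0\preceq L_i\preceq I$, and $T_i=I-L_i$ is an exchange. Define
\[
I-L:=T_1\cdots T_pT_p\cdots T_1,\qquad P:=(I-L)P_0 .
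\]
We claim that, with constants independent of $\theta$,
\begin{equation}\label{eq:link}
c\,\theta L_{\rm link}\preceq L\preceq C\,\theta L_{\rm link}.
\end{equation}
Indeed, let $f_0=f$, $f_i=T_if_{i-1}$ and $a_i=\|L_i^{1/2}f_{i-1}\|$. Then
\[
f^TLf=\|f_0\|^2-\|f_p\|^2=\sum_if_{i-1}^T(2L_i-L_i^2)f_{i-1},
\]
which lies between $\sum_ia_i^2$ and $2\sum_ia_i^2$. Also $\|f_i-f_{i-1}\|\le a_i$, so $a_i$ and $\|L_i^{1/2}f\|$ differ by at most $a_1+\dots+a_{i-1}$. Hence $\sum_ia_i^2$ and $\sum_i\|L_i^{1/2}f\|^2=\theta f^TL_{\rm link}f$ agree up to factors depending only on $p$. This proves the claim.

A Laplacian is dominated by twice its diagonal. So $L\preceq D$, where $D$ is $2C\theta$ times the diagonal of $L_{\rm link}$. Fix $\theta=\theta(\epsilon,\Delta)$ so small that $D\preceq I$ and $\rho_\alpha d_\alpha\le1/4$ for all blocks. This is possible because the block of $\omega$ has $\rho_\alpha\le C|\omega|^\gamma$ and $d_\alpha\le C\theta|\omega|^{-\gamma}$.

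\smallskip\noindent\textbf{Step 4: the quotient.}
Let $f$ be block-constant, with value $f_\omega$ on the block of $\omega$, and let $g=f\circ\psi$. The definition of the links and Eq.~\eqref{eq:link} give
\begin{equation}\label{eq:quot}
\cE_\cW(g)\le Cf^TLf,\qquad\frac1{|\omega|}\sum_{v\in\omega}(f_\omega-g(v))^2\le C|\omega|^\gamma f^TLf .
\end{equation}
In the first inequality, the term of a wire is bounded by twice the sum of the terms of its two end links. In particular, $f^TLf=0$ forces $f$ to be constant. All hypotheses of Lemma~\ref{lem:couple} now hold.

Give the space of block-constant vectors $f\perp\one$ the Hilbert norm $(f^TLf)^{1/2}$, and write $\|\cdot\|_*$ for the dual norm. The functionals $e_x(f)=f(x)$ satisfy $\|e_x\|_*^2=(\bar L^+)_{xx}$, and they sum to zero. Let $\mu$ be the functional $\mu(f)=\frac1n\sum_vg(v)$. Then
\[
\Tr\bar L^+=\sum_x\|e_x\|_*^2\le\sum_x\|e_x-\mu\|_*^2 .
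\]
For every node $v$ we have $(g(v)-\mu(f))^2\le(L_\cW^+)_{vv}\,\cE_\cW(g)$. If $x$ is a non-carrier, then $f(x)=g(x)$, so $\|e_x-\mu\|_*^2\le C(L_\cW^+)_{xx}$ by Eq.~\eqref{eq:quot}. If $x$ is in the block of $\omega$, write $f_\omega-\mu(f)=(f_\omega-g(v))+(g(v)-\mu(f))$ and average over $v\in\omega$. This gives
\[
\|e_x-\mu\|_*^2\le C|\omega|^\gamma+\frac C{|\omega|}\sum_{v\in\omega}(L_\cW^+)_{vv}.
\]
The block of $\omega$ has at most $|\omega|$ nodes, and a node lies on at most $q$ wires. Summing over $x$,
\[
\Tr\bar L^+\le C\sum_{\omega\in\cW}|\omega|^{1+\gamma}+C(1+q)\Tr L_\cW^+\le CQ .
\]
Together with Eq.~\eqref{eq:blocks}, Lemma~\ref{lem:couple} yields
\begin{equation}\label{eq:final}
\sum_{t\ge0}\|P^t-J\|_F^2\le CQ .
\end{equation}
This is the required bound for the constant protocol, and it shows that $P^t\to J$.

\smallskip\noindent\textbf{Step 5: the gossip schedule.}
The matrix $P$ is a product of boundedly many exchanges of bounded range. Each such exchange is in turn a product of boundedly many gossip matrices. To see this, join each pair $\{u,v\}$ by a shortest path, and color the pairs with boundedly many colors so that paths of one color are node-disjoint. For each color in turn, and for all its pairs in parallel, swap the value of $u$ along the path until it is next to $v$, perform the exchange there, and undo the swaps. After padding with identity matrices, we obtain $P=A_\tau\cdots A_1$ with $\tau=\tau(\epsilon,\Delta)$.

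Finally, consider the periodic protocol, in which noise enters after every gossip step. A window of $s$ steps contains at least $i=\max(0,\lfloor s/\tau\rfloor-1)$ consecutive full periods. So $\Phi(t,s)=MP^iM'$ with $M$ and $M'$ doubly stochastic, and
\[
\|\Phi(t,s)-J\|_F=\|M(P^i-J)M'\|_F\le\|P^i-J\|_F .
\]
Each $i$ arises from at most $2\tau$ values of $s$. Eqs.~\eqref{eq:frob} and \eqref{eq:final} give $n\dss\le2\tau CQ$. \qed

\section{Examples}\label{sec:ex}

We now evaluate Theorem~\ref{thm:main} on families of graphs of bounded degree. Say that $G$ satisfies a \emph{$d$-dimensional isoperimetric inequality} with constant $a>0$ if
\begin{equation}\label{eq:iso}
|\partial S|\ge a|S|^{1-1/d}\qquad\text{whenever }1\le|S|\le n/2 .
\end{equation}

\begin{corollary}[The Critical Dimension Is One]\label{cor:iso}
If Eq.~\eqref{eq:iso} holds with $d>1$, then $G$ has a periodic gossip schedule whose period and steady-state disagreement are bounded in terms of $d$, $a$ and $\Delta$ alone. It also has a constant doubly stochastic protocol whose range and disagreement are bounded in the same way.
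\end{corollary}
\begin{proof}
One of any $k\ge2$ disjoint sets has at most $n/k$ nodes, so $h_k\ge a(k/n)^{1/d}$. Choose $\epsilon\in(0,1]$ with $\beta=(1+\epsilon)/d<1$. Then $\frac1n\sum_{k\le n}(n/k)^\beta\le1/(1-\beta)$, and Theorem~\ref{thm:main}(ii) applies.
\end{proof}

\noindent\textbf{The two-dimensional grid.}
The square grid satisfies Eq.~\eqref{eq:iso} with $d=2$. Its optimal disagreement is therefore $\Theta(1)$, against $\Theta(\log n)$ for reversible weights. The same holds for the torus. In particular, spatial invariance cannot be dropped from the two-dimensional lower bound of \cite{bjmp}, at least in discrete time.

\medskip\noindent\textbf{Long rectangles.}
Consider a rectangular grid with sides of order $n^\beta$ and $n^{1-\beta}$, where $0<\beta<1/2$. Every set with $|S|\le n/2$ has $|\partial S|=\Omega(\min(|S|^{1/2},n^\beta))$ \cite{ab}. Thus Eq.~\eqref{eq:iso} holds with $d=1/(1-\beta)$, and bounded disagreement is achievable. On the other hand, $\lambda_2(G)=O(n^{2\beta-2})$, so Eq.~\eqref{eq:sym} gives $\Omega(n^{1-2\beta})$ for reversible weights. Reversibility can thus cost a factor that is nearly linear in $n$.

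\medskip\noindent\textbf{Planar graphs.}
Planar graphs of bounded degree have $\lambda_k(G)=O(k/n)$ \cite{klpt}. By Eq.~\eqref{eq:sym}, reversible protocols have disagreement $\Omega(\log n)$ on all of them. Corollary~\ref{cor:iso} gives $O(1)$ on all those of isoperimetric dimension greater than one.

\medskip\noindent\textbf{Trees, the line and the ring.}
Let $G$ be a tree and $2\le k\le n/(4\Delta)$. Lemma~\ref{lem:tree} with $b=n/(4\Delta k)$ produces at least $2k$ subtrees. Their average boundary is less than $2$, so at least $k$ of them have boundary at most $4$. Hence $h_k\le16\Delta k/n$. Cutting a ring into arcs likewise gives $h_k=O(k/n)$. On these graphs, Theorem~\ref{thm:main}(i) shows that every protocol of bounded range has $\dss=\Omega(\log n)$. So Corollary~\ref{cor:iso} fails for $d=1$. For the complete binary tree, the order $\log n$ found in \cite{jo} is attained by symmetric weights, and no nonreversible or time-varying average consensus protocol of bounded range improves it.

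\medskip\noindent\textbf{Arbitrary graphs.}
Every connected graph satisfies Eq.~\eqref{eq:iso} with $d=a=1$, so $h_k\ge k/n$. Theorem~\ref{thm:main}(ii) then gives $\dss=O(n^\epsilon)$.

\medskip\noindent\textbf{Summary.}
The table lists the optimal order of $\dss$ among doubly stochastic protocols of bounded range.

\begin{center}
\begin{tabular}{|l|c|c|}
\hline Graph & Constant reversible weights & All protocols\\
\hline Line, ring & $\Theta(n)$ & $\Omega(\log n)$ and $O(n^\epsilon)$\\
\hline Complete binary tree & $\Theta(\log n)$ & $\Theta(\log n)$\\
\hline $n^\beta\times n^{1-\beta}$ grid, $0<\beta<1/2$ & $\Omega(n^{1-2\beta})$ & $\Theta(1)$\\
\hline Square grid & $\Theta(\log n)$ & $\Theta(1)$\\
\hline Planar, isoperimetric dimension $>1$ & $\Omega(\log n)$ & $\Theta(1)$\\
\hline Any connected graph & $O(n)$ & $O(n^\epsilon)$\\
\hline
\end{tabular}
\end{center}

\section{Formation control with noise}\label{sec:form}

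We apply the result to the first-order formation model of \cite{jo}. Agents with positions $\mathbf p_i(t)\in\mathbb{R}^D$ wish to reach a translate of a configuration $\bar{\mathbf p}_1,\dots,\bar{\mathbf p}_n$. Each agent measures the positions of its neighbors relative to itself and knows the offsets $\mathbf r_{ij}=\bar{\mathbf p}_j-\bar{\mathbf p}_i$. Given a protocol of range one, the agents move according to
\[
\mathbf p_i(t+1)=\mathbf p_i(t)+\sum_{j\ne i}P_{ij}(t)\big(\mathbf p_j(t)-\mathbf p_i(t)-\mathbf r_{ij}\big)+\mathbf n_i(t),
\]
where the $\mathbf n_i(t)$ are independent with mean zero and covariance $\sigma^2I$. Let ${\rm Form}$ be the limit superior of the expected squared distance, per agent, to the nearest translate of the target.

\begin{corollary}[Coherent Formations]
If Eq.~\eqref{eq:iso} holds with $d>1$, there are gains of bounded period, under which each agent uses at most one neighbor per step, such that ${\rm Form}\le C(d,a,\Delta)\,D\sigma^2$ from any initial positions.
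\end{corollary}
\begin{proof}
Use the schedule of Corollary~\ref{cor:iso}. Each coordinate of the errors $\mathbf p_i-\bar{\mathbf p}_i$ follows Eq.~\eqref{eq:model} with noise variance $\sigma^2$. The nearest translate is obtained by subtracting the mean error. The effect of the initial positions vanishes because $P^t\to J$. Hence ${\rm Form}=D\sigma^2\dss$.
\end{proof}

With constant symmetric gains, ${\rm Form}$ is proportional to a Kemeny constant divided by $n$ \cite{jo}. By Section~\ref{sec:ex}, it then diverges on every growing family of bounded-degree planar graphs. Periodic gains remove this divergence on the grid, although they are symmetric at every instant.

\section{Conclusion}\label{sec:conc}

We have shown that the multi-way Cheeger constants govern how well a bounded-degree network can average in the presence of noise. Bounded disagreement requires the mean of $h_k^{-1}$ to be bounded, and it is achievable once the mean of $h_k^{-p}$ is bounded for some $p>1$.

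Several questions remain. We have not determined the exact order in the borderline cases between these two conditions, and we do not claim that $\epsilon$ can be removed. Our constants are very large. The protocols run locally but are designed offline from the whole graph, so simple or self-organizing versions would be of interest. We also bound only the average variance, and a small fraction of the agents may have large variance. Finally, it is natural to ask for analogous results for unbounded degrees and for second-order dynamics.

\end{document}
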